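\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\card}{card}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{Counting affine diameters by reflections and slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of B\'ar\'any, Hug and Schneider on the mean number of affine diameters through a point of a convex body, with all equality cases. The formula for polytopes is obtained by reflecting pyramids. The planar inequalities are reduced to counting the solutions of an equation in one real variable.
\end{abstract}

\maketitle

\section{Introduction}

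Let $K\subset\R^n$, $n\ge2$, be a convex body, that is, a compact convex set with interior points. For a unit vector $u$, let $F(K,u)$ be the set on which $\langle\cdot,u\rangle$ attains its maximum over $K$. The segments $[x,y]$ with $x\in F(K,u)$ and $y\in F(K,-u)$ for some $u$ are the {\em affine diameters} of $K$; their theory is surveyed by Soltan \cite{Sol05}. If $N_a(K,z)$ counts the affine diameters containing $z$, and $V_n$ is the volume, then
$$ N_a(K):=\frac{1}{V_n(K)}\int_K N_a(K,z)\,\D z $$
is the expected number of affine diameters through a uniform random point of $K$.

Chakerian \cite{Cha84} estimated this mean for planar bodies with a $C^3$ boundary of positive curvature (see the account in \cite[Section 2]{DL14}, and \cite{Mak01} for related estimates). B\'ar\'any, Hug and Schneider \cite{BHS16} treated polytopes, and planar bodies without any smoothness. Their hypothesis is that $K$ and $-K$ are {\em in general relative position}: whenever $F(K,u)+F(K,-u)$ has dimension $n-1$, the dimensions of the two summands add up to $n-1$. In the plane, this says that $K$ has no two parallel edges. Our aim is to give simpler proofs of their two theorems.

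\begin{Theorem}\label{Thm1}
If $P\subset\R^n$ is an $n$-polytope with $P$ and $-P$ in general relative position, then
\begin{equation}\label{T1}
N_a(P)=\frac{n+1}{V_n(P)}\int_0^1V_n((1-t)P-tP)\,\D t-1
\end{equation}
and
\begin{equation}\label{T2}
n<N_a(P)\le 2^n-1.
\end{equation}
The upper bound is attained precisely by the simplices, and $n$ is the infimum of $N_a(P)$ over all such $P$.
\end{Theorem}

\begin{Theorem}\label{Thm2}
If $K\subset\R^2$ is a convex body with $K$ and $-K$ in general relative position, then
\begin{equation}\label{T3}
1\le\frac{V_2(K-K)}{4V_2(K)}\le N_a(K)\le\frac{V_2(K-K)}{2V_2(K)}\le 3.
\end{equation}
Moreover, $N_a(K)=1$ precisely when $K$ is centrally symmetric. Equality in the last inequality characterizes the triangles, and so does $N_a(K)=3$.
\end{Theorem}

The second inequality in (\ref{T3}) does not appear in \cite{BHS16}; for smooth bodies it is Chakerian's. It makes the case $N_a(K)=1$ easy.

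Our proof of (\ref{T1}) begins with the same count of pairs of faces as in \cite{BHS16}. The subsequent calculation with mixed volumes is replaced by one linear reflection, applied to the pyramids over the facets of a body introduced by Rogers and Shephard \cite{RS58}. (For polygons, a dissection argument is given in a remark in \cite{BHS16}.)

Theorem \ref{Thm2} is proved in \cite{BHS16} by developing relative metric projections, a rectifiable normal bundle and generalized curvatures on it. We need none of these, and combine two older ideas instead. From Chakerian \cite{Cha84} we take the turning of a diameter about an instantaneous centre. From Hammer and Sobczyk \cite{HS53} we take the description of the diameters as a Lipschitz family of lines, one in each direction. When the lines are indexed by their slopes, a single difference quotient yields both the Lipschitz property and the position of the centre, so that no smoothness is required. We prove all facts about affine diameters that we use.

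\section{Preliminaries}

We quote the same classical volume inequalities as \cite{BHS16}. For every convex body $K\subset\R^n$,
\begin{equation}\label{RS}
V_n(K)\le\int_0^1V_n((1-t)K-tK)\,\D t\le\frac{2^n}{n+1}V_n(K)
\end{equation}
(\cite[Theorem 2]{RS58}), and for $n=2$,
\begin{equation}\label{DB}
4V_2(K)\le V_2(K-K)\le 6V_2(K)
\end{equation}
(\cite[Section 10.1]{Sch14}). In both chains, the left inequality is an equality exactly for centrally symmetric bodies, and the right one exactly for simplices.

The only other result we quote is Banach's indicatrix formula \cite{Ban25}, the one-dimensional case of \cite[Section 3.3]{EG92}. A Lipschitz function $f:\R\to\R$ is differentiable almost everywhere, and for every interval $J$,
\begin{equation}\label{Ban}
\int_J\card f^{-1}(\eta)\,\D\eta=\int_{f^{-1}(J)}|f'(m)|\,\D m.
\end{equation}

For $x,y\in K$, the vector $x-y$ maximizes $\langle\cdot,u\rangle$ over $K-K$ exactly if $x\in F(K,u)$ and $y\in F(K,-u)$. Hence
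\begin{equation}\label{diam}
[x,y]\text{ is an affine diameter}\iff x-y\in\bd(K-K).
\end{equation}
In particular, the tuples $(z,x_1,y_1,\dots,x_k,y_k)$ for which all $[x_i,y_i]$ are affine diameters through $z$ form a compact set. Those with $k$ distinct segments form a relatively open subset. Its projection $\{z:N_a(K,z)\ge k\}$ is therefore $\sigma$-compact, so $N_a(K,\cdot)$ is measurable.

\section{Proof of Theorem \ref{Thm1}}

Write $\hat x:=(x,1)\in\R^{n+1}$ for $x\in\R^n$, and likewise for sets. Let $\A$ be the finite set of ordered pairs $(F,G)=(F(P,u),F(P,-u))$ such that $F\cup G$ affinely spans $\R^n$, or equivalently $\dim(F+G)=n-1$. By hypothesis, such a pair has $\dim F+\dim G=n-1$, and so
\begin{equation}\label{sum}
\R^{n+1}=\lin\hat F\oplus\lin\hat G.
\end{equation}

Almost every $z\in P$ lies in no proper affine subspace spanned by vertices of $P$. If an oriented affine diameter $[x,y]$ contains such a point $z$, then the smallest faces containing $x$ and $y$ together span $\R^n$ affinely. They therefore determine the vector $u$ with $x\in F(P,u)$ and $y\in F(P,-u)$, and the corresponding pair belongs to $\A$. Conversely, if $(F,G)\in\A$ and $z\in\conv(F\cup G)$, then $\hat z=(1-t)\hat x+t\hat y$ with $x\in F$, $y\in G$ and $0<t<1$, and $x,y$ are unique by (\ref{sum}). Thus $z$ lies in exactly $2N_a(P,z)$ of the sets $\conv(F\cup G)$, $(F,G)\in\A$, and
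\begin{equation}\label{count}
2V_n(P)N_a(P)=\sum_{(F,G)\in\A}V_n(\conv(F\cup G)).
\end{equation}

We now compute the volume of $C:=\conv(\hat P\cup-\hat P)$ in two ways. The section of $C$ at height $1-2t$ is a copy of $(1-t)P-tP$, so
\begin{equation}\label{slice}
V_{n+1}(C)=2\int_0^1V_n((1-t)P-tP)\,\D t.
\end{equation}

Next, we cut $C$ into the pyramids over its facets with apex at the origin $o$. The facets $\pm\hat P$ give pyramids of volume $V_n(P)/(n+1)$. Every other facet meets both $\hat P$ and $-\hat P$. For each unit vector $u\in\R^n$ there is exactly one $s$ such that the face with outer normal $(u,s)$ meets both, and this face is $\conv(\hat F\cup-\hat G)$ with $F=F(P,u)$ and $G=F(P,-u)$. As $o$ is interior to $C$, this face is a facet exactly if it spans $\R^{n+1}$ linearly, that is, if $(F,G)\in\A$.

For such a pair, (\ref{sum}) allows us to define a linear map as the identity on $\lin\hat F$ and as minus the identity on $\lin\hat G$. This reflection preserves volume, and it maps the pyramid
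$$ \conv(\{o\}\cup\hat F\cup-\hat G)\quad\text{onto}\quad\conv(\{o\}\cup\hat F\cup\hat G). $$
The latter is a pyramid of height $1$ over a copy of $\conv(F\cup G)$. Adding up and using (\ref{count}), we get
$$ (n+1)V_{n+1}(C)=2V_n(P)+\sum_{(F,G)\in\A}V_n(\conv(F\cup G))=2V_n(P)(1+N_a(P)). $$
Together with (\ref{slice}), this is (\ref{T1}).

Now (\ref{RS}) gives (\ref{T2}) and the equality case. The lower bound is strict because a centrally symmetric polytope has two parallel facets, which the hypothesis excludes.

It remains to approach the value $n$. If $P=\conv\{p_1,\dots,p_{2n}\}$ violates the hypothesis, then $\dim F(P,u)+\dim F(P,-u)\ge n$ for some $u$. So there are distinct vertices $x_0,\dots,x_r\in F(P,u)$ and $y_0,\dots,y_s\in F(P,-u)$ with $r+s=n$, and they satisfy
$$ \det(x_1-x_0,\dots,x_r-x_0,\,y_1-y_0,\dots,y_s-y_0)=0, $$
all columns being orthogonal to $u$. This is one of finitely many nontrivial polynomial equations in $(p_1,\dots,p_{2n})$. Hence polytopes satisfying the hypothesis come arbitrarily close to the cross-polytope. The right side of (\ref{T1}) is continuous in $P$ and equals $n$ for the cross-polytope. \qed

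\section{Proof of Theorem \ref{Thm2}}

Let $K\subset\R^2$ have no two parallel edges. An affine diameter crosses a strip containing $K$ from side to side, so it is the whole intersection of its line with $K$.

\begin{Lemma}\label{meet}
Any two affine diameters of $K$ have a common point.
\end{Lemma}

\begin{proof}
If two of them are disjoint, each lies strictly on one side of the line of the other. They are then opposite sides $[a,b]$ and $[c,d]$ of a convex quadrangle $abcd\subset K$. The four angles sum to $2\pi$, so we may assume that those at $a$ and $b$ sum to at least $\pi$. But the quadrangle lies between two parallel supporting lines of $K$ through $a$ and $b$. Hence this sum equals $\pi$, and the sides $[a,d]$ and $[b,c]$ lie in these lines. Thus $K$ has two parallel edges, a contradiction.
\end{proof}

By (\ref{diam}) there is an affine diameter of each direction, and by Lemma \ref{meet} there is only one. In coordinates $(\xi,\eta)$, write the one of slope $m\in\R$ as
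$$ \{(\xi,\,m\xi+g(m)):\xi\in I_m\}, $$
where $I_m$ is a compact interval, of length $\ell(m)$ say. By (\ref{diam}), the point $(\xi,m\xi)$ lies in $K-K$ exactly if $|\xi|\le\ell(m)$. The substitution $\eta=m\xi$ therefore gives
\begin{equation}\label{area}
V_2(K-K)=\int_\R\int_{-\ell(m)}^{\ell(m)}|\xi|\,\D\xi\,\D m=\int_\R\ell(m)^2\,\D m.
\end{equation}

The diameters of slopes $m$ and $k\ne m$ meet, by Lemma \ref{meet}. The abscissa of their common point is
$$ -\frac{g(k)-g(m)}{k-m}\in I_m. $$
All intervals $I_m$ lie in the projection of $K$ to the $\xi$-axis, so $g$ is Lipschitz. Letting $k\to m$, we also see that
\begin{equation}\label{centre}
-g'(m)\in I_m\quad\text{for almost all }m.
\end{equation}

Fix $\xi$, different from the abscissa of the vertical diameter. Put $f(m):=m\xi+g(m)$ and $J:=\{\eta:(\xi,\eta)\in K\}$. Then $N_a(K,(\xi,\eta))=\card f^{-1}(\eta)$ for $\eta\in J$, and $f(m)\in J$ holds exactly if $\xi\in I_m$. We apply (\ref{Ban}) and integrate over $\xi$. By Fubini's theorem,
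\begin{equation}\label{main}
V_2(K)N_a(K)=\int_\R\int_{I_m}|\xi+g'(m)|\,\D\xi\,\D m.
\end{equation}
By (\ref{centre}), the point $-g'(m)$ divides $I_m$ into parts of lengths $\alpha,\beta\ge0$ with $\alpha+\beta=\ell(m)$. The inner integral equals $(\alpha^2+\beta^2)/2$, which lies between $\ell(m)^2/4$ and $\ell(m)^2/2$. So (\ref{area}) and (\ref{main}) yield the two middle inequalities in (\ref{T3}). The outer ones are (\ref{DB}).

If $N_a(K)=1$, then the left inequality in (\ref{DB}) is an equality, so $K$ is centrally symmetric. Conversely, if $K=-K$, then the unique affine diameter of each direction coincides with its negative, and so contains $o$. Every other point of $K$ then lies on exactly one affine diameter, and $N_a(K)=1$. Finally, $N_a(K)=3$ forces equality in the last inequality of (\ref{T3}), which by (\ref{DB}) holds exactly for triangles. For a triangle, $N_a(K)=3$ by Theorem \ref{Thm1}. \qed

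\vspace{3mm}

\noindent{\bf Remark.} For $n\ge3$, general relative position as defined above does not by itself make $N_a(K)$ finite. Let $K$ be the sum of the unit ball and a segment $S$. The hypothesis holds vacuously, since all sets $F(K,u)+F(K,-u)$ have dimension at most one. Yet for every unit vector $u\perp S$, each relatively interior point of the rectangle $[-u,u]+S$ lies on infinitely many affine diameters. These rectangles fill a cylinder of positive volume.

\begin{thebibliography}{99}

\bibitem{Ban25} S. Banach, Sur les lignes rectifiables et les surfaces dont l'aire est finie. {\em Fund. Math.} {\bf 7} (1925), 225--236.

\bibitem{BHS16} I. B\'ar\'any, D. Hug and R. Schneider, Affine diameters of convex bodies. {\em Proc. Amer. Math. Soc.} {\bf 144} (2016), 797--812. We refer to the version arXiv:1403.7158.

\bibitem{Cha84} G. D. Chakerian, The number of diameters through a point inside an oval. {\em Rev. Un. Mat. Argentina} {\bf 29} (1984), 282--290.

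\bibitem{DL14} G. Domokos and Z. L\'angi, On the average number of normals through points of a convex body. arXiv:1406.0813.

\bibitem{EG92} L. C. Evans and R. F. Gariepy, {\em Measure Theory and Fine Properties of Functions.} CRC Press, Boca Raton, 1992.

\bibitem{HS53} P. C. Hammer and A. Sobczyk, Planar line families I, II. {\em Proc. Amer. Math. Soc.} {\bf 4} (1953), 226--233 and 341--349.

\bibitem{Mak01} V. V. Makeev, A kinematic formula for affine diameters and affine medians of a convex set. {\em Zap. Nauchn. Sem. POMI} {\bf 280} (2001), 234--238; English translation in {\em J. Math. Sci.} {\bf 119} (2004), 257--259.

\bibitem{RS58} C. A. Rogers and G. C. Shephard, Convex bodies associated with a given convex body. {\em J. London Math. Soc.} {\bf 33} (1958), 270--281.

\bibitem{Sch14} R. Schneider, {\em Convex Bodies: The Brunn--Minkowski Theory.} 2nd edn., Cambridge University Press, Cambridge, 2014.

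\bibitem{Sol05} V. Soltan, Affine diameters of convex bodies---a survey. {\em Expo. Math.} {\bf 23} (2005), 47--63.

\end{thebibliography}

\end{document}
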